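# Open sets have at most two sides: an omnidirectional trace on all of $W^{1,p}(\Omega)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eymard, Gallouët, Maltese and Oger constructed a trace operator, compatible with limits along lines in every direction, on a closed subspace $H^1_{\rm tr}(\Omega)$ of $H^1(\Omega)$. They asked how many values the directional traces of a general element of $H^1(\Omega)$ can take. We prove that the answer is two, for every bounded open set in every dimension. After a Borel subset of the boundary is doubled, their trace operator and integration-by-parts formula extend to the whole of $W^{1,p}(\Omega)$, $1\le p\le\infty$, in every direction. We also give density conditions on $\Omega$ under which no doubling is needed.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be any bounded open set, of diameter $\delta$. Write $\mathbb S$ for the unit sphere and $P_\theta$ for the orthogonal projection onto $\theta^\perp$.

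A *$\theta$-chord* is a component of the intersection of $\Omega$ with a line parallel to $\theta\in\mathbb S$. For $x\in\Omega$, let $\Phi_\theta(x)$ be the forward endpoint of the $\theta$-chord through $x$. Put $\partial_\theta\Omega=\Phi_\theta(\Omega)$. For $z\in\partial_\theta\Omega$, let $z^*$ be the other endpoint of the $\theta$-chord ending at $z$.

The *directional measure* $\mu_\theta$ is the image under $\Phi_\theta$ of Lebesgue measure on $\Omega$. The *directional trace* of $u\in BV(\Omega)$ is
$$\gamma_\theta u(z)=\operatorname*{ess\,lim}_{s\downarrow0}u(z-s\theta),$$
which exists for $\mu_\theta$-a.e. $z$.

An *omnidirectional trace* of $u$ is a function $g:\partial\Omega\to\mathbb R$ such that $g=\gamma_\theta u$ $\mu_\theta$-a.e. for every $\theta$. As in [EGMO], $g$ is not required to be Borel. We write $W^{1,p}_{\rm tr}(\Omega)$ for the set of $u\in W^{1,p}(\Omega)$ that have one, and $H^1_{\rm tr}=W^{1,2}_{\rm tr}$.

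### 1.2 Previous results

For $p=2$ these notions come from [EGMV] and [EGMO]. The main result there ([EGMO, Theorem 3.3 and Corollary 3.4]) has three parts:

- $H^1_{\rm tr}(\Omega)$ is closed and contains the closure $\widetilde H^1(\Omega)$ of $H^1(\Omega)\cap C(\overline\Omega)$.
- On $H^1_{\rm tr}(\Omega)$, the trace is bounded into $L^2(\mu_\theta)$, uniformly in $\theta$.
- On $H^1_{\rm tr}(\Omega)$, an integration-by-parts formula holds in every direction.

The subspace can be proper. The equality $H^1_{\rm tr}=H^1$ is obtained there when $\widetilde H^1=H^1$, and by a gluing lemma [EGMO, Lemma 4.9]. Section 5 of that paper asks how many values the directional traces can take, which shapes give equalities between these spaces, and what happens for $p\ne2$.

Other trace theories for rough domains impose structure on $\Omega$. Burago and Kosovskiy [BK] construct two-sided traces of $BV$ functions when $\partial\Omega$ is countably rectifiable; the two sides are given by the two normals. Lahti [L] obtains traces on part of the boundary under local doubling and Poincaré assumptions. In the plane, limits along different arcs are restricted by the theorems of Moore [Mo] and Bagemihl [B], which rest on planar topology.

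For a general open set there is no normal, and $\mathcal H^{d-1}$ need not be $\sigma$-finite on $\partial_\theta\Omega$. Indeed, by an example of Orponen [O], in the plane $\partial_\theta\Omega$ can have dimension at least $3/2$ for every $\theta$.

### 1.3 New results

An *approximate identity* is a sequence $(\kappa_k)$ of bounded, even, Borel probability densities on $\mathbb R^d$ whose supports shrink to $\{0\}$. The main example is $\kappa_k=1_{B(0,r_k)}/|B(0,r_k)|$ with $r_k\to0$. Fix any approximate identity and put
$$\Delta=\{z\in\partial\Omega:\ \limsup_k\kappa_k*1_\Omega(z)=1\}.$$

**Theorem A.** *There are a Borel set $\Sigma\subset\Delta$ and a Borel map $\sigma:\mathbb S\times\partial\Omega\to\{1,2\}$, with $\sigma(\theta,z)=1$ for $z\notin\Sigma$, such that the following holds. Put*
$$X=(\partial\Omega\times\{1\})\cup(\Sigma\times\{2\}),\qquad \iota_\theta z=(z,\sigma(\theta,z)),\qquad \hat\mu_\theta=(\iota_\theta)_\#\mu_\theta .$$

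*(i) For every $u\in BV(\Omega)$ there is a Borel function $Tu:X\to\mathbb R$ such that*
$$\gamma_\theta u=Tu\circ\iota_\theta\quad\mu_\theta\text{-a.e., for every }\theta\in\mathbb S .$$

*(ii) Identify functions that agree $\hat\mu_\theta$-a.e. for every $\theta$. Then $Tu$ is unique and $T$ is linear. For $1\le p\le\infty$ and all $u\in W^{1,p}(\Omega)$,*
$$\sup_\theta\|Tu\|_{L^p(\hat\mu_\theta)}\le\|u\|_{L^p(\Omega)}+\delta\|\nabla u\|_{L^p(\Omega)} .$$

*(iii) If $1/p+1/q=1$, then for all $u\in W^{1,p}(\Omega)$, $v\in W^{1,q}(\Omega)$ and $\theta\in\mathbb S$,*
$$\int_\Omega(u\,\partial_\theta v+v\,\partial_\theta u)\,dx=\int_{\partial_\theta\Omega}\frac{(Tu\,Tv)(\iota_\theta z)-(Tu\,Tv)(\iota_{-\theta}z^*)}{|z-z^*|}\,d\mu_\theta(z).$$

The substance is (i). All directional traces of $u$ are given by two Borel functions, and no direction is exceptional. Moreover, the side $\sigma(\theta,z)$ seen from a given direction does not depend on $u$. For $u,v\in H^1_{\rm tr}(\Omega)$, part (iii) is the formula of [EGMO].

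**Corollary B.** *Suppose that, for some approximate identity, $\mu_\theta(\Delta)=0$ for all $\theta$. Then every $u\in BV(\Omega)$ has a Borel omnidirectional trace, so $W^{1,p}_{\rm tr}(\Omega)=W^{1,p}(\Omega)$ for all $p$. This holds in particular if*
$$\liminf_{r\downarrow0}r^{-d}\,|B(z,r)\setminus\Omega|>0\qquad\text{for }\mathcal H^{d-1}\text{-a.e. }z\in\partial\Omega. \tag{1}$$

Condition (1) involves no uniformity and no bound on the size of $\partial\Omega$. It does not imply $\widetilde H^1=H^1$ (see Section 6).

There are only two values because each one occupies at least half of the space near $z$, in the following sense.

**Theorem C.** *There are finite convex combinations $\rho_n\in\operatorname{conv}\{\kappa_k:k\ge n\}$, depending only on $\Omega$ and $(\kappa_k)$, with the following property. For every $u\in BV(\Omega)$, every $\theta$, and $\mu_\theta$-a.e. $z$, the number $a=\gamma_\theta u(z)$ satisfies*
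$$\liminf_n\ \rho_n*1_{\{x\in\Omega:\,|u(x)-a|<\varepsilon\}}(z)\ \ge\ \tfrac12\qquad\text{for all }\varepsilon>0. \tag{2}$$

For $z\notin\Delta$, at most one number satisfies (2). At such points, (2) describes the trace without reference to a direction.

Finally, the criterion of Corollary B can often be sharpened. Let $\Omega^{(1)}$ be the set of points where $\Omega$ has Lebesgue density $1$. Let $\mu_\theta\wedge\mu_\eta$ be the largest measure below both $\mu_\theta$ and $\mu_\eta$.

**Theorem D.** *Let $u\in BV(\Omega)$.*

*(a) For all $\theta,\eta$, we have $\gamma_\theta u=\gamma_\eta u$ at $(\mu_\theta\wedge\mu_\eta)$-a.e. point outside $\Omega^{(1)}$.*

*(b) Assume that $d=2$, or that $\mathcal H^{d-1}$ is $\sigma$-finite on $\Delta$. Then $u$ has an omnidirectional trace if and only if $\gamma_\theta u=\gamma_\eta u$ $(\mu_\theta\wedge\mu_\eta)$-a.e. for all $\theta,\eta$. In particular, it has one if $\mathcal H^{d-1}(\partial\Omega\cap\Omega^{(1)})=0$.*

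*(c) Assume that $\partial\Omega$ is countably $\mathcal H^{d-1}$-rectifiable and $\mathcal H^{d-1}(\partial\Omega)<\infty$. Then $W^{1,1}_{\rm tr}(\Omega)=W^{1,1}(\Omega)$ if and only if $\mathcal H^{d-1}(\partial\Omega\cap\Omega^{(1)})=0$.*

The proofs of Theorems A and C have two main steps. A symmetry argument gives density one half on average, for one direction at a time (Lemma 2). Compactness and Mazur's lemma then give a pointwise statement for all directions at once (Proposition 3). This use of convexity is inspired by Mokobodzki's work on separating sets of measures; see [T].

We use two standard selection theorems for a Borel subset $\Gamma$ of a product $Z\times Y$ of Polish spaces.

- **Jankov–von Neumann** [K, 18.1]. On the projection of $\Gamma$ to $Z$, which is analytic, there is a universally measurable map whose graph lies in $\Gamma$.
- **Lusin–Novikov** [K, 18.10]. If all sections $\Gamma_z$ are countable, the projection is Borel and the map can be chosen Borel.

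## 2. Reduction to a single map

By Fubini's theorem, for Borel $\phi\ge0$,
$$\int\phi\,d\mu_\theta=\int_{\theta^\perp}\ \sum_{z\in\partial_\theta\Omega,\ P_\theta z=y}|z-z^*|\,\phi(z)\,dy. \tag{3}$$

Call a set $N$ *$\theta$-null* if $P_\theta N$ is Lebesgue null in $\theta^\perp$. The set $\partial_\theta\Omega$ is Borel, and $N$ is $\mu_\theta$-null if and only if $N\cap\partial_\theta\Omega$ is $\theta$-null [EGMO, Appendix B]. Hence $\mu_\theta\ll\mathcal H^{d-1}$, and $\mu_\theta$ and $\mu_{-\theta}$ have the same null subsets of $\partial_\theta\Omega\cap\partial_{-\theta}\Omega$. The map $z\mapsto z^*$ sends $\mu_\theta$ to $\mu_{-\theta}$.

A function $u\in BV(\Omega)$ has bounded variation on almost every line section parallel to $\theta$, and these variations integrate to at most $|Du|(\Omega)$ [AFP, Theorem 3.103]. For a.e. $x$, the difference $|\gamma_\theta u(\Phi_\theta x)-u(x)|$ is at most the variation of $u$ on the chord through $x$. Integrating, and using Hölder's inequality on chords for the second estimate, we get
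$$\|\gamma_\theta u\|_{L^1(\mu_\theta)}\le\|u\|_1+\delta|Du|(\Omega),\qquad \|\gamma_\theta u\|_{L^p(\mu_\theta)}\le\|u\|_p+\delta\|\nabla u\|_p, \tag{4}$$
for $u\in BV(\Omega)$ and $u\in W^{1,p}(\Omega)$ respectively.

By the Meyers–Serrin theorem, we may fix a sequence $(u_j)$ in $C^\infty(\Omega)\cap W^{1,1}(\Omega)$ that is dense in $W^{1,1}(\Omega)$. Put
$$U=(u_j)_j:\Omega\to\mathbb R^{\mathbb N},\qquad L_\theta(z)=\lim_{s\downarrow0}U(z-s\theta).$$
Here $\mathbb R^{\mathbb N}$ has the product topology, and $L_\theta$ is defined at those $z\in\partial_\theta\Omega$ where the limit exists. This includes $\mu_\theta$-a.e. $z$.

**Lemma 1.** *For every $u\in BV(\Omega)$ there is a Borel function $\Lambda_u:\mathbb R^{\mathbb N}\to\mathbb R$ such that $\gamma_\theta u=\Lambda_u\circ L_\theta$ $\mu_\theta$-a.e., for every $\theta$.*

*Proof.* First let $u\in W^{1,1}(\Omega)$. Choose $j_n$ with $\|u-u_{j_n}\|_{W^{1,1}}\le2^{-n}$. Let $\Lambda_u(a)=\lim_n a_{j_n}$ when this limit exists in $\mathbb R$, and $\Lambda_u(a)=0$ otherwise. For each $\theta$, (4) gives
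$$\sum_n\|\gamma_\theta u_{j_n}-\gamma_\theta u\|_{L^1(\mu_\theta)}<\infty .$$
Thus $\gamma_\theta u_{j_n}\to\gamma_\theta u$ $\mu_\theta$-a.e., as required.

For $u\in BV(\Omega)$, it suffices to find a function in $W^{1,1}(\Omega)$ with the same directional traces. We use the usual smoothing construction. Take a locally finite partition of unity $(\phi_i)$ in $C_c^\infty(\Omega)$, and put $w_i=\phi_iu-\chi_i*(\phi_iu)$. Choose the mollifiers $\chi_i$ so narrow that the supports remain compact and locally finite in $\Omega$, and
$$\|w_i\|_1+\|u\nabla\phi_i-\chi_i*(u\nabla\phi_i)\|_1\le2^{-i}.$$
Then $|Dw_i|(\Omega)\le2^{-i}+2\int\phi_i\,d|Du|$, so $w=\sum_i w_i$ converges in the $BV$ norm. Each $w_i$ has compact support, so $\gamma_\theta w=0$ for all $\theta$ by (4). The function $u-w=\sum_i\chi_i*(\phi_iu)$ is smooth and in $BV(\Omega)$, hence in $W^{1,1}(\Omega)$. ∎

## 3. Density one half at endpoints of parallel segments

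Let $W\subset\Omega$ be Borel, let $\nu$ be a finite positive Borel measure on $\overline\Omega$, and let $\theta\in\mathbb S$ and $\ell>0$. Call $(\theta,\nu,W)$ *$\ell$-admissible* if
$$\int\!\!\int_0^\ell\phi(z-s\theta)\,ds\,d\nu(z)\le\int_W\phi\,dx\qquad\text{for all }0\le\phi\in C_c(\mathbb R^d). \tag{5}$$

This is an inequality between finite measures, so it extends to all Borel $\phi\ge0$. It implies $\nu(\overline\Omega)\le|\Omega|/\ell$. It is preserved when $\ell$ decreases and when $\nu$ is restricted to a Borel set.

**Lemma 2.** *If $(\theta,\nu,W)$ is $\ell$-admissible, then*
$$\liminf_k\int\kappa_k*1_W\,d\nu\ \ge\ \tfrac12\,\nu(\overline\Omega).$$

*Proof.* Use coordinates $(y,t)\in\mathbb R^{d-1}\times\mathbb R$ with $\theta=e_d$. By splitting $\nu$ into finitely many restrictions, we may assume that it is carried by $\mathbb R^{d-1}\times J$, where $J$ is an interval of length $\ell/2$.

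Apply (5) to $1_{A\times\mathbb R}$ with $A$ a Borel null set. This shows that the projection of $\nu$ to $\mathbb R^{d-1}$ has a density $m\in L^1$. Disintegrate
$$d\nu(y,t)=m(y)\,d\nu_y(t)\,dy,$$
where the $\nu_y$ are probability measures on $J$. The left side of (5) then equals $\iint\phi(y,t)\,m(y)\,\nu_y([t,t+\ell])\,dt\,dy$. So the density $m(y)\nu_y([t,t+\ell])$ vanishes a.e. outside $W$. Consequently
$$1_W(y,t)\ge1_{\{m>0\}}(y)\,\nu_y([t,t+\ell])\qquad\text{for a.e. }(y,t). \tag{6}$$

Let $k$ be so large that $\kappa_k$ is supported in a ball $B(0,r_k)$ with $r_k\le\ell/2$; we may take $r_k\to0$. If $t,t'\in J$ and $|\tau|\le\ell/2$, then $t'\le t+\tau+\ell$. Hence, for every $y$ and every $t\in J$, (6) gives
$$\kappa_k*1_W(y,t)\ge\iint\kappa_k(y'-y,\tau)\,1_{\{m>0\}}(y')\,\nu_{y'}\{t':t'-t\ge\tau\}\,d\tau\,dy'.$$
Put $q(y,y',\tau)=(\nu_y\otimes\nu_{y'})\{(t,t'):t'-t\ge\tau\}$. Integrating against $\nu$ gives
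$$\int\kappa_k*1_W\,d\nu\ \ge\ I_k:=\iiint\kappa_k(y'-y,\tau)\min\{m(y),m(y')\}\,q(y,y',\tau)\,d\tau\,dy'\,dy .$$

Since $\kappa_k$ is even, the first two factors are invariant under $(y,y',\tau)\mapsto(y',y,-\tau)$. Also
$$q(y,y',\tau)+q(y',y,-\tau)\ge1,$$
because these are the probabilities of the events $t'-t\ge\tau$ and $t'-t\le\tau$. Therefore
$$2I_k\ge\iiint\kappa_k(\xi,\tau)\min\{m(y),m(y+\xi)\}\,d\tau\,d\xi\,dy\ \ge\ \|m\|_1-\sup_{|\xi|\le r_k}\|m-m(\cdot+\xi)\|_1 .$$
The right side tends to $\|m\|_1=\nu(\overline\Omega)$. ∎

Let $\operatorname{End}_\theta(W)$ be the set of points $z$ for which there is $\ell>0$ such that $z-s\theta\in W$ for a.e. $s\in(0,\ell)$.

**Proposition 3.** *Let $\mathcal F_1\subset\mathcal F_2\subset\cdots$ be nonempty families of Borel subsets of $\Omega$, each compact in $L^1(\Omega)$ when sets are identified with their indicators. There are $\rho_n\in\operatorname{conv}\{\kappa_k:k\ge n\}$ such that, for every $W\in\bigcup_n\mathcal F_n$ and every $\theta\in\mathbb S$,*
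$$\liminf_n\rho_n*1_W\ge\tfrac12\qquad\text{on }\operatorname{End}_\theta(W),\text{ outside a }\theta\text{-null set.}$$

*Proof.* **Step 1: choice of $\rho_n$.** Let $K_n$ be the set of $(1/n)$-admissible triples $(\theta,\nu,W)$ with $W\in\mathcal F_n$. Give the measures the weak-\* topology and the sets the $L^1$ topology. The masses are at most $n|\Omega|$. Under this bound, both sides of (5) are continuous in the triple for each fixed $\phi$. So $K_n$ is compact and metrizable.

On $K_n$ define
$$\psi_k(\theta,\nu,W)=\Big(\int\big(\tfrac12-\kappa_k*1_W\big)\,d\nu\Big)^+ .$$
Since $\kappa_k$ is bounded, $W\mapsto\kappa_k*1_W$ is continuous from $L^1$ to $C(\overline\Omega)$. Thus $\psi_k\in C(K_n)$. These functions are uniformly bounded, and they tend to $0$ pointwise by Lemma 2. By the Riesz representation theorem and dominated convergence, they tend to $0$ weakly in $C(K_n)$.

Mazur's lemma gives a finite convex combination with $\sum_{k\ge n}c_k\psi_k\le2^{-n}$ on $K_n$. Set $\rho_n=\sum_{k\ge n}c_k\kappa_k$. Then
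$$\int\big(\tfrac12-\rho_n*1_W\big)\,d\nu\le2^{-n}\qquad\text{for all }(\theta,\nu,W)\in K_n .$$
Restricting $\nu$ to $\{\rho_n*1_W<1/2\}$ keeps the triple in $K_n$. Hence
$$\int\big(\tfrac12-\rho_n*1_W\big)^+\,d\nu\le2^{-n}\qquad\text{for all }(\theta,\nu,W)\in K_n. \tag{7}$$

**Step 2: admissible measures.** Let $(\theta,\nu,W)$ be $\ell$-admissible for some $\ell>0$, with $W\in\bigcup_n\mathcal F_n$. This triple lies in $K_n$ for all large $n$. Summing (7) over these $n$ shows that
$$\liminf_n\rho_n*1_W\ge\tfrac12\qquad\nu\text{-a.e.} \tag{8}$$

**Step 3: endpoints.** Fix $W$, $\theta$ and a rational $\ell>0$. Consider the Borel set
$$N=\Big\{z\in\overline\Omega:\ \int_0^\ell1_W(z-s\theta)\,ds=\ell,\quad\liminf_n\rho_n*1_W(z)<\tfrac12\Big\}.$$
By the Jankov–von Neumann theorem there is a Lebesgue measurable map $\zeta:P_\theta N\to N$ with $P_\theta\zeta(y)=y$. Let $\nu$ be the image under $\zeta$ of Lebesgue measure on $P_\theta N$.

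The segments $\zeta(y)-(0,\ell)\theta$ lie on distinct parallel lines, and each is contained in $W$ up to a set of zero length. By Fubini's theorem, $(\theta,\nu,W)$ is $\ell$-admissible. Now (8) gives $\nu(N)=0$, which means that $P_\theta N$ is null. Taking the union over rational $\ell$ finishes the proof. ∎

## 4. Proofs of Theorems A and C and Corollary B

Let $\mathcal F_n$ consist of the Borel sets $W\subset\Omega$ with relative perimeter $|D1_W|(\Omega)\le n$. This family is compact in $L^1(\Omega)$. Indeed, it is compact in $L^1_{\rm loc}(\Omega)$ by $BV$ compactness and lower semicontinuity, and $|\Omega|<\infty$ [AFP, Proposition 3.38 and Theorem 3.39]. No regularity of $\partial\Omega$ is needed here. The union $\mathcal F=\bigcup_n\mathcal F_n$ is closed under finite intersections. Fix the kernels $\rho_n$ given by Proposition 3.

Let $Y$ be a Polish space and let $f:\Omega\to Y$ be Borel. Call $a\in Y$ a *half-value* of $f$ at $z\in\partial\Omega$ if
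$$\liminf_n\rho_n*1_{f^{-1}(V)}(z)\ge\tfrac12\qquad\text{for every open }V\ni a .$$

**Lemma 4.** *There are Borel maps $f_1,f_2:\partial\Omega\to Y$, equal outside $\Delta$, such that every half-value of $f$ at $z$ is $f_1(z)$ or $f_2(z)$.*

*Proof.* Finitely many distinct points of $Y$ have pairwise disjoint neighbourhoods. If there are $M$ distinct half-values at $z$, it follows that
$$\frac M2\le\liminf_n\rho_n*1_\Omega(z)\le\limsup_k\kappa_k*1_\Omega(z)\le1 .$$
So there are at most two half-values at any point, and at most one at points outside $\Delta$.

Let $\Gamma$ be the set of pairs $(z,a)$ such that $a$ is a half-value at $z$. It is Borel, because it suffices to test $V$ in a countable base. By the Lusin–Novikov theorem, choose a Borel selection $f_1$ on the projection of $\Gamma$, and extend it by a constant. Apply the same theorem to $\Gamma\setminus\operatorname{graph}f_1$ to obtain $f_2$ on the projection of that set. Put $f_2=f_1$ elsewhere. ∎

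**Lemma 5.** *Let $I$ be at most countable, and let $f=(v_i):\Omega\to\mathbb R^I$ have Borel coordinates $v_i\in BV(\Omega)$. For every $\theta$ and $\mu_\theta$-a.e. $z$, the vector $(\gamma_\theta v_i(z))_i$ is a half-value of $f$ at $z$.*

*Proof.* By the coarea formula [AFP, Theorem 3.40], there is a countable dense set $Q\subset\mathbb R$ such that $\{v_i>t\}\in\mathcal F$ for all $i\in I$ and $t\in Q$. Consider the countably many boxes
$$B=\{a\in\mathbb R^I: s_i<a_i\le t_i\text{ for }i\in I_0\},\qquad I_0\subset I\text{ finite},\quad s_i,t_i\in Q.$$
Their interiors form a base of $\mathbb R^I$, and each $f^{-1}(B)$ belongs to $\mathcal F$.

If $(\gamma_\theta v_i(z))_i$ exists and lies in the interior of $B$, then $z\in\operatorname{End}_\theta(f^{-1}(B))$. Apply Proposition 3 to each set $f^{-1}(B)$ and discard the countable union of the exceptional $\theta$-null sets. ∎

**Proof of Theorem C.** This is Lemma 5 with one coordinate. ∎

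**Proof of Theorem A.** Apply Lemma 4 to the map $U$ of Section 2, obtaining $U_1$ and $U_2$. Put $\Sigma=\{U_1\ne U_2\}\subset\Delta$. Extend $U$ by $0$ outside $\Omega$ and define
$$\sigma(\theta,z)=\begin{cases}2&\text{if }z\in\Sigma\text{ and }U(z-\theta/n)\to U_2(z)\text{ as }n\to\infty,\\ 1&\text{otherwise.}\end{cases}$$
This map is Borel.

Fix $\theta$. By Lemmas 4 and 5, $L_\theta(z)\in\{U_1(z),U_2(z)\}$ for $\mu_\theta$-a.e. $z$. At each such point, $L_\theta(z)=U_{\sigma(\theta,z)}(z)$. For $u\in BV(\Omega)$ define
$$Tu(z,i)=\Lambda_u(U_i(z)).$$
This function is Borel and does not depend on $\theta$. Lemma 1 now gives (i).

Part (i) determines $Tu$ $\hat\mu_\theta$-a.e. for every $\theta$, so uniqueness and linearity follow. The estimate in (ii) is (4).

For (iii), the product $w=uv$ belongs to $W^{1,1}(\Omega)$, and $\gamma_{\pm\theta}w=\gamma_{\pm\theta}u\,\gamma_{\pm\theta}v$. On almost every line, the integral of $\partial_\theta w$ over a chord $(z^*,z)$ equals $\gamma_\theta w(z)-\gamma_{-\theta}w(z^*)$. Sum over chords, integrate over lines, and use (3) and (i). The resulting integral converges absolutely, with bound $\|\partial_\theta w\|_1$. ∎

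**Proof of Corollary B.** If $\Delta$ is null for every $\mu_\theta$, then $Tu(\cdot,1)$ is an omnidirectional trace. If (1) holds, take the $\kappa_k$ to be normalized indicators of balls. Then $\mathcal H^{d-1}(\Delta)=0$, and $\mu_\theta\ll\mathcal H^{d-1}$. ∎

**Remark.** The bound of two values needs no differentiability. Let $f$ be any Borel map from $\Omega$ to a Polish space. Apply Proposition 3 to the preimages of a countable base, and then Lemma 4 with the resulting kernels. This gives Borel maps $f_1,f_2$ such that, for every $\theta$ and $\mu_\theta$-a.e. $z$, the limit $\operatorname{ess\,lim}_{s\downarrow0}f(z-s\theta)$ is $f_1(z)$ or $f_2(z)$ whenever it exists.

## 5. Proof of Theorem D

Suppose that $L_\theta(z)$ and $L_\eta(z)$ exist and differ. After possibly exchanging $\theta$ and $\eta$, there are an index $j$ and rationals $c$ and $\ell>0$ such that
$$z-s\theta\in W_1:=\{u_j<c\},\qquad z-s\eta\in W_2:=\{u_j>c\}\qquad(0<s\le\ell). \tag{9}$$
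The sets $W_1,W_2$ are disjoint open subsets of $\Omega$. For fixed $\theta,\eta,j,c,\ell$, condition (9) defines a $G_\delta$ set of points $z$.

### Part (a)

Let $\nu=\mu_\theta\wedge\mu_\eta$. By Lemma 1 it suffices to show that $L_\theta=L_\eta$ $\nu$-a.e. outside $\Omega^{(1)}$. Suppose not. Then (9) holds with fixed $j,c,\ell$ on a compact set $E\subset\partial\Omega\setminus\Omega^{(1)}$ with $\nu(E)>0$ and $\operatorname{diam}E<\ell/2$.

Both $\theta$-null sets and $\eta$-null sets are $\nu$-null. By Lebesgue's density theorem, there is therefore $z_0\in E$ such that $P_\theta z_0$ is a density point of $P_\theta E$ and $P_\eta z_0$ is a density point of $P_\eta E$. Also $|E|=0$, because $\partial_\theta\Omega$ meets each line parallel to $\theta$ in a countable set. Hence
$$G=\big(P_\theta^{-1}(P_\theta E)\cap P_\eta^{-1}(P_\eta E)\big)\setminus E$$
has density $1$ at $z_0$.

Let $w\in G$ with $|w-z_0|<\ell/2$. Write
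$$w=z_1+s\theta=z_2+t\eta,\qquad z_1,z_2\in E,\quad 0<|s|,|t|<\ell .$$
If $s$ and $t$ were both positive, the point $z_2-s\theta=z_1-t\eta$ would belong to $W_1\cap W_2$, which is empty. So one of them is negative, and (9) gives $w\in\Omega$. Thus $z_0\in\Omega^{(1)}$, a contradiction.

### Part (b)

Pairwise agreement is clearly necessary. Assume that it holds.

*Gluing on a $\sigma$-finite set.* Let $R\subset\partial\Omega$ be a Borel set on which $\mathcal H^{d-1}$ is $\sigma$-finite. Take a finite measure $\lambda$ equivalent to $\mathcal H^{d-1}|_R$. Let $C_\theta\subset R$ be the set where a Borel density of $\mu_\theta|_R$ with respect to $\lambda$ is positive.

Choose a sequence $(\theta_i)$ that maximizes $\lambda(\bigcup_iC_{\theta_i})$. Then each $C_\theta$ is contained in this union up to a $\lambda$-null set. Put $g=\gamma_{\theta_i}u$ on $C_{\theta_i}\setminus\bigcup_{i'<i}C_{\theta_{i'}}$, and $g=0$ on the rest of $R$. On $C_\theta\cap C_{\theta_i}$, the measures $\lambda$ and $\mu_\theta\wedge\mu_{\theta_i}$ are equivalent. Hence $g=\gamma_\theta u$ $\mu_\theta$-a.e. on $R$, for every $\theta$.

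If $\mathcal H^{d-1}$ is $\sigma$-finite on $\Delta$, take $R=\Delta$ and put $g=Tu(\cdot,1)$ outside $R$. This settles that case.

*The planar case.* Let $R_0$ be the set of $z$ at which $L_\theta(z)$ and $L_\eta(z)$ exist and differ for some linearly independent $\theta,\eta$. We show, by the classical cone argument, that countably many Lipschitz graphs cover $R_0$.

Fix linearly independent $\theta_0,\eta_0$. By continuity, there are neighbourhoods $O\ni\theta_0$ and $O'\ni\eta_0$, an open cone $\mathcal C\ni\theta_0-\eta_0$ and a constant $M$ with the following property. For all $(\theta,\eta)\in O\times O'$, each $\xi\in\mathcal C$ can be written as
$$\xi=s\theta-t\eta,\qquad 0<s,t\le M|\xi| .$$
Countably many such products $O\times O'$ cover all independent pairs.

So $R_0$ is a countable union of sets $E$ of the following kind. The data $O,O',j,c,\ell$ are fixed, $\operatorname{diam}E<\ell/M$, and each $z\in E$ satisfies (9) for some $(\theta_z,\eta_z)\in O\times O'$. Suppose $z,z'\in E$ and $z-z'\in\mathcal C$. Writing $z-z'=s\theta_z-t\eta_{z'}$ gives
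$$z-s\theta_z=z'-t\eta_{z'}\in W_1\cap W_2,$$
which is impossible. Hence $E-E$ misses $\mathcal C\cup(-\mathcal C)$, so $E$ lies in a Lipschitz graph.

Let $R$ be the intersection of $\partial\Omega$ with the union of these graphs, and define $g$ on $R$ by gluing as above. For $z\in\partial\Omega\setminus R$, choose a direction $\eta(z)$ for which $L_{\eta(z)}(z)$ exists, and put $g(z)=\Lambda_u(L_{\eta(z)}(z))$. If there is no such direction, put $g(z)=0$.

Fix $\theta$. At $\mu_\theta$-a.e. $z\notin R$, the limit $L_\theta(z)$ exists and $\gamma_\theta u(z)=\Lambda_u(L_\theta(z))$. There are two cases.

- If $\eta(z)\ne-\theta$, then $L_{\eta(z)}(z)=L_\theta(z)$ because $z\notin R_0$. So $g(z)=\gamma_\theta u(z)$.
- If $\eta(z)=-\theta$, then $z\in\partial_\theta\Omega\cap\partial_{-\theta}\Omega$. On this set the measures $\mu_\theta$, $\mu_{-\theta}$ and $\mu_\theta\wedge\mu_{-\theta}$ are equivalent. So $g(z)=\gamma_{-\theta}u(z)=\gamma_\theta u(z)$ outside a $\mu_\theta$-null set.

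Thus $g$ is an omnidirectional trace. The last assertion of (b) follows from (a).

### Part (c)

Sufficiency follows from (b). For necessity, suppose that $\mathcal H^{d-1}(\partial\Omega\cap\Omega^{(1)})>0$. By rectifiability, this set contains a compact set $E$ of positive measure that lies in a Lipschitz graph $\{t=h(y)\}$, in suitable coordinates. Put $\theta=e_d$.

We use the classical one-sided traces of $BV$ functions on a Lipschitz graph. Almost everywhere, they equal both the one-sided approximate limits and the one-sided essential limits along vertical lines [AFP, Theorems 3.77 and 3.108].

Since $\mathcal H^{d-1}(\partial\Omega)<\infty$, we have $1_\Omega\in BV(\mathbb R^d)$ [AFP, Proposition 3.62], and almost every vertical line meets $\partial\Omega$ in a finite set [Ma, Theorem 7.7]. Both one-sided traces of $1_\Omega$ equal $1$ a.e. on $E$. Hence $\mathcal H^{d-1}$-a.e. point of $E$ lies in $\partial_\theta\Omega\cap\partial_{-\theta}\Omega$. As $P_\theta E$ has positive measure, $(\mu_\theta\wedge\mu_{-\theta})(E)>0$.

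By Gagliardo's theorem [G], every integrable function on the graph is the trace of a function in $W^{1,1}(\{t>h(y)\})$. Choose such a function $v$ with trace $1_E$, and extend it by zero below the graph. The singular part of $Dv$ is carried by $E$, so $v|_\Omega\in W^{1,1}(\Omega)$. Almost everywhere on $E$, we have $\gamma_\theta v=0$ and $\gamma_{-\theta}v=1$. Thus $v|_\Omega\notin W^{1,1}_{\rm tr}(\Omega)$. ∎

## 6. Sharpness and examples

**Two values occur even when $\Omega$ is connected and equals the interior of its closure.** Let $C\subset[0,1]$ be a compact nowhere dense set of positive measure that contains $0$ and $1$. Put
$$\Omega=\big((-1,2)\times(-1,1)\big)\setminus\{(x,t):0\le x\le1,\ |t|\le\operatorname{dist}(x,C)\}.$$
The removed set is the closure of its interior, so $\Omega=\operatorname{int}\overline\Omega$. The function $u=(x(1-x))^+\,1_{\{t>0\}}$ belongs to $W^{1,\infty}(\Omega)$. On $C\times\{0\}$, both measures $\mu_{\pm e_2}$ equal length measure, and the two traces are $0$ and $x(1-x)$.

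**Corollary B goes beyond density of continuous functions.** Consider the double Cantor cone of [EGMO, Lemma 4.3], for which $\widetilde H^1\ne H^1$. Its boundary is locally polygonal outside a Cantor set of zero length, and it satisfies (1).

**Corollary B also covers all continuous boundaries.** If $\partial\Omega$ is continuous, it is covered by compact sets $Q_1,\dots,Q_N$ with directions $\theta_i$ such that $Q_i+h\theta_i$ misses $\overline\Omega$ for all small $h>0$. By compactness, there is $w=w(h)\in(0,h)$ such that each $Q_i+B(h\theta_i,w)$ misses $\Omega$. Let $\kappa$ be the average of the normalized indicators of the $2N$ balls $B(\pm h\theta_i,w)$. Then $\kappa*1_\Omega\le1-1/(2N)$ on $\partial\Omega$. Letting $h\to0$ gives an approximate identity with $\Delta=\emptyset$.

**Theorem C needs the convex combinations.** A ball already shows that the constant $1/2$ cannot be raised. To see that averaging is needed, let $b$ be a Brownian motion and put
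$$\Omega=\{(x,t):0<x<1,\ \min_{[0,1]}b-1<t<b(x)\}.$$
Fix $x,\varepsilon\in(0,1)$. By scaling, the event
$$b(x+h)-b(x)<-r\qquad\text{whenever }\varepsilon r\le|h|\le r$$
has probability bounded below as $r\to0$. By Blumenthal's zero–one law, it almost surely occurs for infinitely many $r=1/k$. On this event, $\Omega$ fills at most a fraction $4\varepsilon/\pi$ of the disc of radius $r$ about $(x,b(x))$.

Let $\kappa_k$ be the normalized indicator of $B(0,1/k)$. By Fubini's theorem, almost surely $\liminf_k\kappa_k*1_\Omega=0$ at $\mu_{e_2}$-a.e. point. So (2) fails with $\rho_n=\kappa_n$, even for $u=1$.

**What remains open.** We do not know whether Theorem D(b) holds for $d\ge3$ without the $\sigma$-finiteness assumption. Theorems A and C and Corollary B need no such assumption. The question in [EGMO] about harmonic measure is not addressed here.

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

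[B] F. Bagemihl, Curvilinear cluster sets of arbitrary functions, *Proc. Nat. Acad. Sci. USA* 41 (1955), 379–382.

[BK] Yu. D. Burago, N. N. Kosovskiy, Trace of BV-functions on irregular subsets, arXiv:0903.4608.

[EGMO] R. Eymard, T. Gallouët, D. Maltese, L. Oger, The omnidirectional trace in $H^1(\Omega)$, arXiv:2605.18056.

[EGMV] R. Eymard, T. Gallouët, D. Maltese, Y. Vincent, Trace operator on $H^1(\Omega)$ for general open bounded domains, arXiv:2502.02107.

[G] E. Gagliardo, Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili, *Rend. Sem. Mat. Univ. Padova* 27 (1957), 284–305.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[L] P. Lahti, On rough traces of BV functions, arXiv:2107.06588.

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[Mo] R. L. Moore, Concerning triods in the plane and the junction points of plane continua, *Proc. Nat. Acad. Sci. USA* 14 (1928), 85–88.

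[O] T. Orponen, Planar sets with large visible parts, arXiv:2606.29839.

[T] M. Talagrand, Separation of orthogonal sets of measures (results of G. Mokobodzki), *Abstracta, 9th Winter School on Abstract Analysis*, Prague, 1981, 173–175.
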